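\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Neg}{\operatorname{Neg}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Normal forms of isolated critical points]{Topological normal
forms of smooth functions with isolated critical points in arbitrary
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isolated critical points of smooth functions of any number
of variables. If neither $f$ nor $g$ has a local extremum, then
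$f(x)+g(y)$ is topologically conjugate to a homogeneous function.
Every isolated critical point acquires such a normal form after
$u^2-v^2$ is added. For $x\in\Real^n$ and $u\in\Real^{n+2}$, the
Conley index of $f$ is a complete topological invariant of
$f(x)+|u|^2-v^2$. Examples in each dimension $n\ge4$ show that adding
a function with an extremum never suffices.
\end{abstract}

\maketitle

Let $f:(\Real^n,0)\to(\Real,0)$ be a $C^\infty$ function that has no
critical points in a punctured neighborhood of the origin. We consider
$f$ only near the origin and call it a \emph{germ}. Nothing is assumed
about its Taylor series. A germ is a \emph{saddle} if it takes both
signs in every neighborhood of $0$; otherwise it has a strict
extremum. For functions of separate variables we put
$(f\oplus g)(x,y)=f(x)+g(y)$.

Two functions $f,f'$ are \emph{conjugate} if $f'h=h'f$ for local
homeomorphisms $h$ of $(\Real^n,0)$ and $h'$ of $(\Real,0)$, with $h'$
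increasing. We write $f\sim f'$ if one can take $h'=\mathrm{id}$. We
call $f$ \emph{conical} if $f\sim c_\varphi$, where
$$c_\varphi(x)=|x|\,\varphi(x/|x|)$$
and $\varphi$ is a smooth function on $S^{n-1}$ with regular value $0$.
A radial homeomorphism replaces the factor $|x|$ by any positive power
of it. Thus $c_\varphi$ is the analogue of
$\re z^k=|z|^k\cos(k\arg z)$.

Prishlyak \cite[Theorem 1.3, Corollary 1.7]{Pr} proved that a saddle
in two variables is conjugate to $\re z^k$, and so is determined by
its Poincar\'e index; see also \cite{CT,Da}. In three variables the
critical level is a cone by Takens \cite{Ta2}, and Hladysh and
Prishlyak \cite{HP} classified the germs by trees. For every $n\ge4$,
Takens \cite{Ta1} constructed germs whose critical level is not a cone.
The higher-dimensional results of King \cite{Ki}, Cornea \cite{Co}, and
Sadykov and Trunov \cite{ST} on conical structure assume that this
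level is a cone, or impose conditions that imply it.

Our aim is to obtain a normal form and a complete invariant in all
dimensions without any such assumption. In view of Takens' examples,
the function has to be modified first. We do this by adding a function
of new variables, and we determine exactly which summands work. All
results are local; the global classification in \cite{Pr} is not
extended here.

In Section 1 we prove that the sum of any two saddles is conical.
Consequently $f\oplus Q$ is conical for every germ $f$ and every
indefinite nondegenerate quadratic form $Q$. In Section 2 we prove
that, for $Q$ with one negative and at least $n+2$ positive squares,
the conjugacy class of $f\oplus Q$ determines and is determined by the
Conley index of $f$. In Section 3 we construct, for each $n\ge4$,
continuum many saddles with the same index that remain nonconical and
pairwise nonconjugate after any germ with a minimum is added.

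\section{Local conjugation of a sum of two saddles with a homogeneous
function.}

We begin with the cylindrical neighborhoods of Seifert and Threlfall;
compare \cite{ST,Ta2}. Let $Z=f^{-1}(0)$, $Z^*=Z\setminus\{0\}$ and
$X=\grad f/|\grad f|^2$. We have $Xf=1$, and $X$ is bounded on each
spherical shell. So for every small $\delta>0$ there is
$\eta(\delta)>0$ with the following property:

\smallskip
$(*)$ \emph{along any arc of a trajectory of $X$ joining the spheres
$|x|=\delta/2$ and $|x|=\delta$, the function $f$ changes by more than
$\eta(\delta)$.}
\smallskip

Suppose that $|x|<\delta/2$ and $|f(x)|<\eta(\delta)$, and follow the
trajectory of $x$ towards the zero level. It stays in the
$\delta$-ball, and either reaches $Z^*$ or tends to $0$. Denote its
endpoint by $r(x)$, and put $r(0)=0$. On the open set $r\ne0$, the
pair $(r,f)$ gives smooth coordinates with values in $Z^*\times\Real$.
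If $r(x)=0$, then for every $\delta$ the trajectories of points close
to $x$ pass through $\{|y|<\delta/2,\ |f(y)|<\eta(\delta)\}$, and then
stay in the $\delta$-ball. Hence $r$ is a continuous retraction to
$Z$, and the deformation to $r$ along trajectories is continuous too.
So far we have used only that $f$ is continuous at $0$, and smooth
without critical points elsewhere.

Let $\delta$ be a small regular value of $|x|$ on $Z^*$. Let $N$ be
the component of $Z\cap\{|x|\le\delta\}$ containing $0$, and put
$N^*=N\setminus\{0\}$. For small $\eps<\eta(2\delta)$ set
$$W=\{x: r(x)\in N,\ |f(x)|\le\eps\},\qquad
W^\circ=W\cap\{r\ne0\},$$
$$W^\pm=W\cap\{\pm f>0\},\qquad \partial_\pm W=W\cap\{f=\pm\eps\}.$$
The \emph{cylindrical neighborhood} $W$ is a compact manifold with
corners. It lies in the $2\delta$-ball and deformation retracts to $N$.
The sets $\partial_\pm W$ are compact manifolds, and the flow gives
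$$W^\circ\cong N^*\times[-\eps,\eps],\qquad
W^\pm\cong\partial_\pm W\times(0,\eps].$$

\begin{lem}\label{cyl}
{\rm(a)} The manifold $N^*$ has finitely generated integral homology
and finitely many ends.

{\rm(b)} Let $f$ be a saddle and $n\ge2$. Then every component of
$W^\pm$ meets $W^\circ$. In a decreasing sequence of cylindrical
neighborhoods shrinking to $0$, all but finitely many inclusions
induce bijections on the sets of components of $N^*$, $W^+$ and $W^-$.
\end{lem}

\begin{proof}
(a) The retraction $r$ shows that $N$ is locally contractible at $0$.
Elsewhere it is an orientable manifold with compact boundary. Hence
$N$ is a compact Euclidean neighborhood retract, and the groups
$$H_i(N^*,\partial N)\cong H_c^{n-1-i}(N^*)\cong
H^{n-1-i}(N,\{0\})$$
are finitely generated. So are the groups $H_i(N^*)$. Finite
generation of $H_0(N^*)$ and $H^1_c(N^*)$ implies that there are
finitely many ends.

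(b) Suppose that $r=0$ on a component $C$ of $W^\pm$. A limit point
$x$ of $C$ on the zero level satisfies $x=r(x)=0$. Thus $C$ is open
and closed in $W\setminus\{0\}$. It accumulates at $0$, so it contains
a punctured ball. This is impossible for a saddle.

Every component of $N^*$ accumulates at $0$, since $N$ is connected.
Therefore the inclusions are surjective on $\pi_0(N^*)$, and the size
of this set is at most the number of ends of $Z^*$ at $0$. Both facts
pass to $\pi_0(W^\pm)$, because $\pi_0(N^*)\to\pi_0(W^\pm)$ is onto.
Surjections between sets of bounded size are eventually bijections.
\end{proof}

\begin{lem}\label{link}
Let $\varphi,\varphi'$ be $C^1$ functions on $S^{n-1}$ with regular
value $0$. If a homeomorphism $h$ of the sphere takes
$\{\varphi\le0\}$ onto $\{\varphi'\le0\}$, then
$c_\varphi\sim c_{\varphi'}$. The sum of two conical functions is
conical.
\end{lem}

\begin{proof}
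The zero sets have bicollars with coordinates $\varphi$ and $\varphi'$.
By uniqueness of topological collars \cite[Essay I]{KS}, we may assume
that $\varphi'h=\varphi$ near the zero set. Then
$\kappa=\varphi/(\varphi'h)$ extends to a positive continuous function
on the sphere. The homeomorphism
$s\theta\mapsto s\kappa(\theta)h(\theta)$ gives the equivalence.

The hypothesis holds whenever $\varphi'$ is $C^1$-close to $\varphi$,
since its zero set is then a graph in the bicollar. So $c_\varphi$ is
conical even if $\varphi$ is only $C^1$. Finally,
$$c_\varphi\oplus c_\psi\sim
|x|^2\varphi(x/|x|)+|y|^2\psi(y/|y|).$$
The right side is $C^1$, homogeneous, and has no critical points
outside $0$. Thus $0$ is a regular value of its restriction to the
unit sphere, and it is conical.
\end{proof}

We say that $Z$ is \emph{collared} if near the origin $Z^*$ carries a
positive smooth function $\rho$ that has no critical points and tends
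to $0$ at the origin. This holds if the ends of $Z^*$ at $0$ have
smooth collars $K\times[0,\infty)$ with $K$ closed. The next lemma is
a version of results of King \cite{Ki} and Sadykov--Trunov \cite{ST}.
We fix smooth functions $\psi_j:\Real\to\Real$, $j\ge1$, with
$\psi_j=0$ on $(-\infty,1/j]$ and $\psi_j'>0$ on $(1/j,\infty)$.

\begin{lem}\label{collar}
If $n\ge6$ and $Z$ is collared, then $f$ is conical. If $n\le3$, then
$f$ is always conical.
\end{lem}

\begin{proof}
For $n\le3$, the manifold $N^*$ has dimension at most two, compact
boundary and finitely generated homology. So $Z$ is collared in this
case as well.

Put $\rho(0)=0$. On a small closed ball $B$ define
$$R=f^2+\sum_j\eps_j\psi_j(\rho\circ r)=f^2+\psi(\rho\circ r).$$
Each term of the series vanishes near $r^{-1}(0)$, and so is smooth.
If $\eps_j>0$ decrease fast enough, then $R$ and $\psi$ are smooth,
$\psi'>0$ on $(0,\infty)$, and $R>0$ outside $0$.

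Take a vector field $Y_0$ on $Z^*$ with $Y_0\rho=\rho$. Extend it to
$\{r\ne0\}$ using the coordinates $(r,f)$, so that $Y_0f=0$. Choose a
smooth $\beta:B\setminus\{0\}\to[0,1]$ that equals $1$ on $Z^*$ and
vanishes near $r^{-1}(0)\setminus\{0\}$. The field $Y=fX+\beta Y_0$
satisfies
$$Yf=f,\qquad
YR=2f^2+\beta\cdot(\rho\circ r)\,\psi'(\rho\circ r)>0.$$

Let $0<c<\min_{\partial B}R$, $D=B\cap\{R\le c\}$ and
$\Sigma=\partial D$. A trajectory of $Y$ cannot reach $0$ in finite
time: outside $Z$ we have $Yf=f\ne0$, and on the invariant set $Z^*$
we have $Y\rho=\rho$. Since $YR>0$, every trajectory in
$D\setminus\{0\}$ meets $\Sigma$ once and tends to $0$ as
$t\to-\infty$. The flow for time $\log s$ therefore identifies $D$
with the cone on $\Sigma$, and
$$f(\sigma,s)=s\,f(\sigma),\qquad \sigma\in\Sigma,\quad 0\le s\le1.$$
Zero is a regular value of $f|_\Sigma$, because $Y$ is transverse to
$\Sigma$ and tangent to $Z^*$.

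It remains to see that $\Sigma$ is diffeomorphic to $S^{n-1}$. The
manifold $D$ is contractible, so $\Sigma$ is a homology sphere. This
suffices for $n\le3$. For $n\ge6$, the space
$\Sigma\simeq D\setminus\{0\}$ is simply connected, and $D$ is a
smooth disk by the $h$-cobordism theorem \cite{Mi}.
\end{proof}

To find collars we use three known theorems.

\smallskip
(S) (Siebenmann \cite{Si}.) Suppose that an isolated end of a smooth
manifold of dimension at least $5$ has a stable, finitely presented
fundamental group $\pi$. Then it has arbitrarily small connected closed
manifold neighborhoods $V$, with compact connected boundary, such that
$\pi\to\pi_1V$ and $\pi_1\partial V\to\pi_1V$ are isomorphisms. If the
dimension is at least $6$ and these $V$ have the homotopy type of
finite complexes, the end has a smooth collar.

(Q) (Quinn \cite[\S2.1]{Qu}.) In the same situation, if the dimension
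is $5$, $\pi=1$, and these $V$ have finite homotopy type, the end has
a topological collar.

(W) (Wall \cite{Wa1}.) Call a chain complex over a ring \emph{finite}
if it is chain equivalent to a bounded complex of finitely generated
free modules. A connected CW complex with finitely presented
fundamental group $\pi$ has finite homotopy type if the chain complex
of its universal cover is finite over $\mathbb Z\pi$.

\begin{prop}\label{high}
Let $f,g$ be saddles on $\Real^n$ and $\Real^m$, where $n,m\ge2$ and
$n+m\ge7$. Then the zero level of $f\oplus g$ is collared.
\end{prop}

\begin{proof}
Take cylindrical neighborhoods $W_f,W_g$ with the same $\eps$, and put
$$U=\{(x,y)\in W_f\times W_g: f(x)+g(y)=0\}\setminus\{0\}.$$
This space is covered by three open subsets:
\begin{align*}
O_1&=\{r_f(x)\ne0\}\cong N_f^*\times W_g,\\
O_2&=\{r_g(y)\ne0\}\cong W_f\times N_g^*,\\
O_3&=\{f(x)\ne0\}\cong
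(\partial_+W_f\times\partial_-W_g\ \sqcup\
\partial_-W_f\times\partial_+W_g)\times(0,\eps].
\end{align*}
The first homeomorphism is $(x,y)\mapsto(r_f(x),y)$; the point $x$ is
recovered from $r_f(x)$ and $f(x)=-g(y)$. The intersections are
\begin{align*}
O_1\cap O_2&\cong N_f^*\times N_g^*\times[-\eps,\eps],\\
O_1\cap O_3&\cong N_f^*\times(W_g^+\sqcup W_g^-),\\
O_2\cap O_3&\cong (W_f^+\sqcup W_f^-)\times N_g^*,\\
O_1\cap O_2\cap O_3&\cong
N_f^*\times N_g^*\times([-\eps,\eps]\setminus\{0\}).
\end{align*}
In particular, $U$ is a topological manifold with boundary. By Lemma
\ref{cyl}, all seven sets have finitely generated homology, and each
component of $O_3$ meets $O_1\cap O_2$. The sets $N_f^*,N_g^*$ are
nonempty, and each component of $O_1$ meets each component of $O_2$.
Hence $U$ is connected.

Choose decreasing sequences $W_f^i$, $W_g^i$ shrinking to $0$, such
that each term lies in a ball contained in the preceding term and all
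inclusions induce the bijections of Lemma \ref{cyl}(b). Denote the
resulting sets by $U^i$, $O^i_a$, $i\ge0$. Since the $U^i$ are
connected, the punctured zero level has one end at $0$.

\emph{The fundamental group of the end.} Form the finite complex
$\Gamma^i$ whose vertices, edges and triangles are the components of
the sets $O^i_a$, of their double intersections and of their triple
intersection. By the formulas above, the inclusions identify all
$\Gamma^i$ with one complex $\Gamma$. Put $\pi=\pi_1\Gamma$; this
group is finitely presented. Coverings of $U^i$ that are trivial over
each $O^i_a$ are described by locally constant transition functions,
and so correspond to coverings of $\Gamma$. This gives compatible
epimorphisms $\pi_1U^i\to\pi$, with base points taken along a ray. The
kernel of each is normally generated by the loops that lie in one of
the sets $O^i_a$.

We claim that every loop in $O^{i+1}_a$ is contractible in $U^i$.
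Let $a=1$. Contracting the second coordinate in $W_g^i$, we move the
loop inside $O_1^i$ to $\gamma\times\{y_0\}$, where $\gamma$ lies in
$(N_f^{i+1})^*$ and $y_0\in(N_g^i)^*$. The new loop lies in
$O_2^i\cong W_f^i\times(N_g^i)^*$. It contracts there, because
$\gamma$ contracts in $W_f^i$. The case $a=2$ is symmetric. A loop in
$O_3^{i+1}$ can be moved into one of the products
$\partial_\pm W_f^{i+1}\times\partial_\mp W_g^{i+1}$, and based at a
point $(x_0,y_0)$ with $r_f(x_0)\ne0$ and $r_g(y_0)\ne0$. It is then
homotopic to a product of loops $\gamma\times\{y_0\}\subset O_2^{i+1}$
and $\{x_0\}\times\gamma'\subset O_1^{i+1}$. The claim follows.

Thus the image of $\pi_1U^{i+1}\to\pi_1U^i$ maps isomorphically onto
$\pi$ for each $i$. This means that the fundamental group of the end
is stable and equals $\pi$.

\emph{Finiteness.} Let $\widetilde U$ be the covering of $U^0$ with
deck group $\pi$. It is trivial over each of our seven open sets $O$.
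The chain complex over $O$ is therefore $C_*(O)\otimes\mathbb Z\pi$.
It is finite, since $H_*(O)$ is finitely generated. If two terms of a
short exact sequence of free chain complexes are finite, so is the
third. By the Mayer--Vietoris sequences, $C_*(\widetilde U)$ is finite.

Let $V\subset\Int U^0$ be a neighborhood as in (S). Its preimage
$\widetilde V\subset\widetilde U$ is its universal cover. The closure
of $U^0\setminus V$ is a compact topological manifold, so it has
finite homotopy type \cite[Essay III]{KS}, as does $\partial V$. By
excision, $C_*(\widetilde U,\widetilde V)$ is finite. Hence
$C_*(\widetilde V)$ is finite. Now (W) and (S) give a smooth collar.
\end{proof}

If $n+m=6$, the zero level has dimension five, and its end need not be
simply connected. We treat the one case that is needed by cutting the
end into simply connected pieces.

\begin{prop}\label{four}
Let $f$ be a saddle on $\Real^4$ and let $k\ge1$. Then the zero level
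of $f(x)+\re w^k$, $w\in\mathbb C$, is collared.
\end{prop}

\begin{proof}
Let $B^*$ be a small punctured open ball in $\Real^5$ with coordinates
$y=(x,t)$, and put $\Phi(y)=-f(x)+it$. Setting
$t=\operatorname{Im}w^k$, we identify the punctured zero level near
$0$ with
$$M=M(\Phi)=\{(y,w)\in B^*\times\mathbb C: w^k=\Phi(y)\}.$$
The origin corresponds to $|y|\to0$. Thus $M$ is a $k$-fold cyclic
covering of $B^*$ branched along $Z^*\times\{0\}$. By Lemma \ref{cyl},
for small $B^*$ the branch set is a disjoint union of relatively closed
submanifolds $E_1,\dots,E_q$, each having exactly one end at $0$.

\emph{Step 1: cutting.} Let $\lambda=t/|y|$, and choose
$$-1=\lambda_0<0<a_0<\lambda_1<a_1<\dots<\lambda_q<a_q<
\lambda_{q+1}=1.$$
Call the half-circles on which $|y|$ and $x/|x|$ are constant
meridians. Take the field $\kappa(\lambda)\,\partial/\partial\lambda$
along them, where $\kappa=1$ on $[0,a_q]$ and $\kappa=0$ near $\pm1$.
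Take a smooth function $\tau$ on $B^*\cap\{t=0\}$ equal to $\lambda_j$
on $E_j$. On each meridian, apply the flow for the time given by
$\tau$ at its equatorial point. This diffeomorphism of $B^*$ preserves
$|y|$ and moves $E_j$ into $\{\lambda=\lambda_j\}$. We transport
$\Phi$ by it.

Each region $\lambda_j<\lambda<\lambda_{j+1}$ is simply connected and
contains no zeros of $\Phi$. So $\Phi$ has a logarithm there. Cutting
off these logarithms, we obtain a smooth $\Phi_j:B^*\to\mathbb C$ that
equals $\Phi$ near $\Lambda_j=\{a_{j-1}\le\lambda\le a_j\}$ and has no
zeros outside $\Lambda_j$. The manifold $M_j=M(\Phi_j)$ is a regular
level of $w^k-\Phi_j$, so it is stably parallelizable. Over
$\Lambda_j$ it coincides with $M$. Over the caps
$\{\lambda\le a_{j-1}\}$ and $\{\lambda\ge a_j\}$ it consists of $2k$
\emph{tubes}, each the product of $D^4$ and an interval with coordinate
$|y|$. They lie in $2k$ disjoint open tubes, situated over
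$\{\lambda\ne\lambda_j\}$.

Restrict everything to $|y|\le\delta$, where $\delta$ is a small
regular value. The homology of $M$ is then finitely generated, by Lemma
\ref{cyl}(a) for $f(x)+\re w^k$. The walls over $\lambda=a_j$ are
copies of $S^3\times(0,\delta]$. By the Mayer--Vietoris sequences, the
part of $M$ over $\Lambda_j$ has finitely generated homology, and hence
so does $M_j$.

\emph{Step 2: the end of $M_j$ at $0$ is simply connected.} Undo the
diffeomorphism of Step 1, so that $M_j$ is branched along
$E_j\subset\{t=0\}$. The preimage of a punctured ball is connected, so
there is one end at $0$. Let $V$ be an open ball about $0$, let
$V_0=V\cap\{t=0\}$, and let $\bar E_j=E_j\cup\{0\}$. By van Kampen's
theorem, $\pi_1(V\setminus\bar E_j)$ is the fundamental group of a
graph. This graph has two vertices, given by the half-balls, and one
edge for each component of $V_0\setminus\bar E_j$.

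Choose a smaller ball $V'$ such that $E_j\cap V'$ lies in one component
$E$ of $E_j\cap V$. Every component of $V_0'\setminus\bar E_j$ is
adjacent to $E$. The connected hypersurface $E$ of $V_0$ is adjacent to
at most two components of $V_0\setminus\bar E_j$. Therefore each loop
in $V'\setminus\bar E_j$ is homotopic in $V\setminus\bar E_j$ to a
power of a small normal circle $\mu$ of $E$.

A loop in $M_j$ over $V'$ can be pushed off the branch set. Its
projection is then homotopic to $\mu^s$, and $k$ divides $s$ because
the projection has a closed lift. A lift of $\mu^k$ bounds a normal
disk. So the loop is contractible over $V\setminus\{0\}$.

\emph{Step 3: this end has a smooth collar.} The neighborhoods given
by (S) are simply connected and have finitely generated homology, so
they have finite homotopy type. By (Q), the end has an open
neighborhood homeomorphic to $K\times\Real$, where $K$ is a closed
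simply connected topological $4$-manifold. Since $M_j$ is stably
parallelizable, $w_2(K)=0$. A small regular level of $|y|$ is a stably
parallelizable smooth $4$-manifold, so its signature is zero. It is
oriented cobordant to $K$. Thus the intersection form of $K$ is even
of signature zero. By Freedman's classification \cite{Fr}, $K$ is
homeomorphic to $S^4$ or to a connected sum of copies of
$S^2\times S^2$. We give it this smooth structure.

The smoothings of a smoothable $5$-manifold without boundary are
classified up to isotopy by its group $H^3(\,\cdot\,;\mathbb Z/2)$
\cite[Essays IV and V]{KS}. Here $H^3(K;\mathbb Z/2)=0$. So the
neighborhood is diffeomorphic to $K\times\Real$. Let $s_j$ be its
second coordinate, with $s_j\to+\infty$ as $|y|\to0$.

\emph{Step 4: gluing.} Near the end, parametrize the axes of the $2k$
tubes by $s=-\log|y|$. They are disjoint proper rays in
$K\times\Real$. Each is properly homotopic to a ray $s\mapsto(p,s)$:
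first deform the second coordinate linearly, then contract the path in
$K$. We take distinct points $p$ for the different rays.

In dimension at least four, two properly homotopic embeddings of a
finite union of rays are ambient isotopic. Moreover, compatibly
oriented tubular neighborhood maps can be made to agree near the rays
\cite[Lemma 4.12]{CG}. After composing $s_j$ with a diffeomorphism, we
may therefore assume that $s_j=-\log|y|$ near the axes, for small
$|y|$. In each open tube, apply a compactly supported contracting flow
of the cross-section, for a sufficiently large time depending smoothly
on $|y|$. This diffeomorphism preserves $|y|$ and carries a
neighborhood of the closed tube into the set where $s_j=-\log|y|$.
Composing once more, we get $s_j=-\log|y|$ near all the closed tubes,
for small $|y|$.

Define $\rho=e^{-s_j}$ on the part of $M$ over $\Lambda_j$, and
$\rho=|y|$ over $\{\lambda\le a_0\}$ and $\{\lambda\ge a_q\}$. These
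definitions agree near the walls. For small $|y|$ the function $\rho$
is smooth and has no critical points, and it tends to $0$ with $|y|$.
\end{proof}

\begin{thm}\label{main}
If $f$ and $g$ are saddles in any numbers of variables, then
$f\oplus g$ is conical.
\end{thm}

\begin{proof}
Let the numbers of variables be $n\ge m$. If $m=1$, then $g$ is
strictly monotone. The map $(x,y)\mapsto(x,f(x)+g(y))$ is then a local
homeomorphism, so $f\oplus g$ is equivalent to a linear function. If
$n\le3$, both summands are conical by Lemma \ref{collar}, and Lemma
\ref{link} applies. If $m\ge2$ and $n+m\ge7$, use Proposition
\ref{high} and Lemma \ref{collar}.

There remains the case $(n,m)=(4,2)$. Here $g\sim c_\varphi$, where
$\varphi$ has $2k>0$ zeros on the circle. By Lemma \ref{link},
$g\sim\re w^k$, as in \cite{Pr}. Proposition \ref{four} and Lemma
\ref{collar} complete the proof.
\end{proof}

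\begin{cor}\label{quad}
For every germ $f$ and every indefinite nondegenerate quadratic form
$Q$, the function $f\oplus Q$ is conical.
\end{cor}

\begin{proof}
By Lemma \ref{link} it suffices to take $Q=u^2-v^2$. The cases of a
saddle and of $n\le3$ are already covered. Let $n\ge4$, and let $f$
have a minimum. The punctured zero level consists of the two graphs
$v=\pm\sqrt{f(x)+u^2}$. On them $\rho=|v|$ has no critical points, so
Lemma \ref{collar} applies. For a maximum, take $\rho=|u|$.
\end{proof}

\begin{rem}
By the approximation in Lemma \ref{link}, the function $\varphi$ in
the normal form can be chosen to be the restriction of a polynomial
with rational coefficients. In particular, the sums of two saddles
fall into countably many topological types.
\end{rem}

\section{Stable conjugation of functions with isolated critical
points.}

\subsection{Index of the function.}

The pair $(W,\partial_-W)$ is an index pair for the flow of $-\grad f$
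in the sense of Conley \cite{Con}.

\begin{defn}
The \emph{Conley index} $I(f)$ is the homotopy type of
$W/\partial_-W$. If $\partial_-W$ is empty, the quotient means $W$ with
a point added. The \emph{negative system} $\Neg(f)$ is the inverse
system of the spaces $V^-=V\cap\{f<0\}$, where $V$ runs over the
neighborhoods of $0$.
\end{defn}

We consider inverse systems up to isomorphism in the unpointed
pro-homotopy category. So one may pass to a cofinal sequence, and a
system whose maps are homotopy equivalences is identified with the
homotopy type of its terms. Conjugate functions have isomorphic
negative systems. Let $S$ denote unreduced suspension, with
$S\emptyset=S^0$. For conical germs, part (c) of the next lemma is the
familiar description of the index as a suspension; compare
\cite{Co,Da}.

\begin{lem}\label{neg}
{\rm(a)} $\Neg(c_\varphi)\cong\{\varphi\le0\}$.

{\rm(b)} If the germ $g$ has a minimum, then
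$\Neg(f\oplus g)\cong\Neg(f)$.

{\rm(c)} $S\Neg(f)\cong I(f)$.

{\rm(d)} $\Neg(f-v^2)\cong S\Neg(f)$, where $v$ is a new variable.
\end{lem}

\begin{proof}
For (a), use round balls. For (b), use the neighborhoods
$V\times W_g$, and contract $W_g$ to $0$ along the trajectories, on
which $g$ decreases.

(c) Let $C(V)$ be the mapping cone of $V^-\subset V$. Collapsing $V$
gives a natural map $C(V)\to S(V^-)$, which is a homotopy equivalence
when $V$ is a ball. So the system $C(V)$ is isomorphic to $S\Neg(f)$.
For a cylindrical neighborhood, $C(W)\simeq W/\partial_-W$. It remains
to check that inclusions of cylindrical neighborhoods induce
equivalences. For a decrease of $\eps$ this follows from the flow.
If $N$ is replaced by a smaller $N'$, then
$W=W'\cup(P\times[-\eps,\eps])$, where $P$ is the closure of
$N\setminus N'$. The added part deformation retracts to
$P\times\{-\eps\}\cup\partial N'\times[-\eps,\eps]$. Hence
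$W/\partial_-W$ deformation retracts to $W'/\partial_-W'$.

(d) Let $V$ be an open ball on which $f<b^2$, where $b>0$. The sets
$$T=\{(x,v)\in V\times[-b,b]: f(x)<v^2\}$$
are cofinal in $\Neg(f-v^2)$. The halves $T\cap\{\pm v\ge0\}$
deformation retract to $V\times\{\pm b\}$, so they are contractible.
They meet in the bicollared set $V^-\times\{0\}$. Let the suspension
coordinate run over $[-1,1]$, and define $T\to S(V^-)$ as follows. If
$|v|<-f(x)$, send $(x,v)$ to $[x,-v/f(x)]$. Otherwise send it to the
pole given by the sign of $v$. This map is continuous and commutes
with inclusions. It takes the halves to the two cones and is the
identity on their intersection. Hence it is a homotopy equivalence.
\end{proof}

It follows that $I(f)$ is a conjugacy invariant, and that
\begin{equation}\label{susp}
I(f+u^2)\simeq I(f),\qquad I(f-v^2)\simeq SI(f).
\end{equation}
By (c), $I(f)$ is dominated by a suspension $S(V^-)$. So its
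fundamental group, at any base point, is a subgroup of a free group,
and is free.

\subsection{Criterion of conjugation.}

\begin{thm}\label{class}
Let $f,f'$ be germs on $\Real^n$, $n\ge2$, and let
$$Q=u_1^2+\dots+u_p^2-v^2,\qquad p\ge n+2.$$
The functions $f\oplus Q$ and $f'\oplus Q$ are conjugate if and only
if $I(f)\simeq I(f')$. In that case $f\oplus Q\sim f'\oplus Q$.
\end{thm}

\begin{proof}
Necessity. By Lemma \ref{neg}, $\Neg(f\oplus Q)\cong I(f)$.

Sufficiency. By Corollary \ref{quad}, $f+u_1^2-v^2\sim c_\varphi$ for
a function $\varphi$ on $S^{n+1}$ that takes both signs. Every
component of $\{\varphi\le0\}$ has nonempty boundary. By Lemma
\ref{link}, we may thus assume that on this set $\varphi$ is a Morse
function whose critical points have index at most $n$. We have
$$f\oplus Q\sim|z|^2\varphi(z/|z|)+|u'|^2,\qquad
z\in\Real^{n+2},\quad u'\in\Real^{p-1}.$$
Put $d=n+p$. Let $L$ be the part of the unit sphere $S^d$ where the
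right side is nonpositive. In the coordinates $\theta=z/|z|$ and
$\xi=u'/|z|$ it is given by $\varphi(\theta)+|\xi|^2\le0$. So $L$ is a
smooth compact domain built of handles of index at most $n$. By Lemma
\ref{neg}, $L\simeq I(f)$. Construct $L'\simeq I(f')$ in the same way.
By Lemma \ref{link}, it suffices to find a homeomorphism of $S^d$
taking $L$ onto $L'$.

For this we use the standard argument for uniqueness of stable
thickenings \cite{Wa2}; the piecewise linear results involved are in
\cite{RS}. Triangulate both pairs. Then $L$ and $L'$ are regular
neighborhoods of polyhedra $P$ and $P'$ of dimension at most $n$. Since
$d\ge2n+2$, a homotopy equivalence $P\to L'$ is homotopic to a PL
embedding $e:P\to\Int L'$. Let $A\subset\Int L'$ be a regular
neighborhood of $e(P)$, and let $C=L'\setminus\Int A$.

Both $e(P)$ and $P'$ have codimension at least three. So the inclusions
$\partial A\subset A$, $\partial L'\subset L'$ and $C\subset L'$
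induce bijections on components and isomorphisms of fundamental
groups. In the universal covers, excision gives
$H_*(\widetilde C,\partial\widetilde A)=
H_*(\widetilde{L'},\widetilde A)=0$. By duality, $C$ is an
$h$-cobordism. The fundamental groups of its components are free, so
their Whitehead groups vanish \cite{St}. As $d\ge6$, the $s$-cobordism
theorem shows that $C$ is a product. Thus $L'$ is a regular
neighborhood of $e(P)$.

Any two PL embeddings of $P$ in a PL sphere of dimension at least
$2n+2$ are ambient isotopic. Uniqueness of regular neighborhoods now
gives the required homeomorphism.
\end{proof}

\begin{cor}\label{stable}
Let $f,f'$ be germs on $\Real^n$. The functions $f\oplus Q$ and
$f'\oplus Q$ are conjugate for some nondegenerate quadratic form $Q$
if and only if $I(f)$ and $I(f')$ are stably homotopy equivalent.
\end{cor}

\begin{proof}
Necessity follows from \eqref{susp}. Conversely, suppose that the
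$q$-fold suspensions of the indices are equivalent, $q\ge1$. Subtract
$q$ squares from both germs, and apply \eqref{susp} and Theorem
\ref{class}.
\end{proof}

\subsection{Realization.}

\begin{prop}
For every finite complex $P$ there is a germ with index $SP$.
\end{prop}

\begin{proof}
Realize the homotopy type of $P$ by a smooth compact domain
$\{\varphi\le0\}$ in a sphere, with $0$ a regular value of $\varphi$.
The function $e^{-1/|x|}\varphi(x/|x|)$ is smooth, has no critical
points outside $0$, and is equivalent to $c_\varphi$. Its index is
$SP$ by Lemma \ref{neg}.
\end{proof}

\section{Examples}

For $f=\re z^k$, the negative system is a set of $k$ points, and $I(f)$
is a bouquet of $k-1$ circles. Its reduced Euler characteristic is the
Poincar\'e index $1-k$. So for saddles in two variables $I(f)$ carries
the same information as the invariant of \cite{Pr}.

We now show that Theorem \ref{main} fails whenever one summand has an
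extremum and the other ranges over the saddles in $n\ge4$ variables.
We collapse a cellular set and then smooth the function by a series.
Both ideas come from Takens \cite{Ta1}; see also \cite{ST}.

\begin{lem}\label{smooth}
Let $f:(\Real^n,0)\to(\Real,0)$ be continuous, and smooth without
critical points outside $0$. Then $f\sim g$ for a $C^\infty$ germ $g$.
\end{lem}

\begin{proof}
With $X$, $r$ and $\psi_j$ as in Section 1, put
$$g=\sum_j\eps_j\bigl(f\,\psi_j(|r|)+\psi_j(f)-\psi_j(-f)\bigr).$$
Each term is smooth and vanishes near $0$. So $g$ is smooth on a small
ball if $\eps_j>0$ decrease fast enough. It has the same sign as $f$ at
every point. Outside $0$ either $f\ne0$ or $r\ne0$, and hence $Xg>0$.

Let $f_s=(1-s)f+sg$, $0\le s\le1$. Consider the equation
$$\frac{dx}{ds}=\frac{f-g}{Xf_s}\,X.$$
Along a solution, $f_s(x(s))$ has a constant value $c$. If $c=0$, the
solution is stationary. If $c\ne0$, it cannot tend to the origin. In
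either case it lies on one trajectory of $X$, and
$\min(|f|,|g|)\le|c|$ along it. On the shell
$\delta/2\le|x|\le\delta$, this inequality implies
$|f|<\eta(\delta)/2$ once $|c|$ is small, because $f$ and $g$ have the
same zeros. By $(*)$, solutions that start close enough to $0$ cannot
cross the shell, in either direction of time. Hence the map $h$ from
$s=0$ to $s=1$ and its inverse are defined near $0$, and extend
continuously by $h(0)=0$. We have $gh=f$.
\end{proof}

\begin{thm}\label{wild}
For each $n\ge4$ there are continuum many saddles $f_A$ on $\Real^n$,
all with index $S^2\vee S^2$, that are pairwise nonconjugate and not
conjugate to conical functions. For every germ $g$ with a minimum, the
functions $f_A\oplus g$ are also pairwise nonconjugate and not
conjugate to conical functions.
\end{thm}

\begin{proof}
Consider the Morse function
$$\mu=-x_1^2-x_2^2+(x_3^2-1)^2+x_4^2+\dots+x_n^2.$$
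Its zero level contains two critical points $p_\pm$, both of index
two. The third critical point has value $1$. The set
$H=\mu^{-1}(0)\setminus\{p_\pm\}$ is the product of a circle and a
twice punctured $\Real^{n-2}$, so it is connected. Fix Morse charts at
$p_\pm$. By an arc we mean a smooth embedded arc in $\mu^{-1}(0)$ that
joins $p_-$ to $p_+$ and is radial near its ends in these charts.

An arc $\alpha$ has arbitrarily small neighborhoods that are smooth
closed $n$-disks. It also has arbitrarily small open neighborhoods $G$
formed by two round balls about $p_\pm$ and a thin tube joining them.
We take the tube to be a product in coordinates one of which is $\mu$,
and another of which is the chart radius near the two ends. The
negative part of each ball is homotopy equivalent to a circle. The
negative parts of the tube and of its intersections with the balls are
contractible. Hence $G^-=G\cap\{\mu<0\}\simeq S^1\vee S^1$. Let $a,b$
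be the free generators of $\pi_1G^-$ given by the two circles, joined
along $\alpha$.

The manifold $G^-\cup(G\cap H)$ has interior $G^-$, and so has the same
fundamental group. Both generators are represented in $G\cap H$: in a
Morse chart, rotate a point of $\alpha$ in the two negative
coordinates. Therefore we can insert into $\alpha$ a loop in $G\cap H$
that represents any prescribed word $w$. As $\dim H\ge3$, a small
perturbation gives a new arc $\alpha'\subset G$. For a neighborhood
$G'\subset G$ of $\alpha'$ of the same form, the inclusion
$(G')^-\subset G^-$ induces, up to conjugation,
\begin{equation}\label{bond}
a\mapsto a,\qquad b\mapsto wbw^{-1}.
\end{equation}

Let $A$ be a nonempty set of odd primes. Choose integers $m_i$ such
that $2m_i+1\in A$ and each element of $A$ occurs infinitely often.
Repeat the construction with $w=(ba)^{m_i}$ at the $i$-th step, and
put a disk neighborhood of the new arc between successive
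neighborhoods. We obtain
$$G_1\supset D_1\supset G_2\supset D_2\supset\cdots,$$
where the $D_i$ are smooth disks and $|\mu|<1/i$ on $G_i$. The set
$Y=\bigcap D_i$ lies in $\mu^{-1}(0)$ and contains $p_\pm$. By
uniqueness of smooth embeddings of a disk, each
$D_i\setminus\Int D_{i+1}$ is diffeomorphic to $S^{n-1}\times[0,1]$.
So $D_1\setminus Y$ is diffeomorphic to a punctured disk, on which
$\mu$ has no critical points and tends to $0$ at the puncture. Lemma
\ref{smooth} turns this function into a smooth saddle $f_A$ with
$$\Neg(f_A)\cong(G_1^-\leftarrow G_2^-\leftarrow\cdots).$$
The maps \eqref{bond} are isomorphisms in homology, so the suspended
inclusions are homotopy equivalences. By Lemma \ref{neg}(c),
$I(f_A)\simeq S^2\vee S^2$.

For an odd prime $\ell$, let $\Delta_\ell$ be the dihedral group of
order $2\ell$. Take the sets of isomorphism classes of principal
$\Delta_\ell$-bundles over the terms of $\Neg(f)$, and let
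$\nu_\ell(f)$ be the cardinality of their direct limit. This is a
conjugacy invariant. By Lemma \ref{neg}(b), it does not change when a
germ with a minimum is added.

For $f_A$, every term of this direct system is the finite set
$\Omega_\ell$ of pairs $(a,b)\in\Delta_\ell^2$ up to simultaneous
conjugation. The $i$-th map replaces $b$ by
$b'=(ba)^{m_i}b(ba)^{-m_i}$. If $a$ or $b$ is a rotation, possibly the
identity, then $(a,b')$ is conjugate to $(a,b)$. If both are
reflections, the class of the pair is given by the rotation $ba$ up to
inversion, and $b'a=(ba)^{2m_i+1}$. So the $i$-th map is bijective
exactly when $\ell$ does not divide $2m_i+1$. Consequently
$$\nu_\ell(f_A)<|\Omega_\ell|\quad\Longleftrightarrow\quad\ell\in A,$$
and the sequence $(\nu_\ell)$ determines $A$.

For a conical function, this sequence depends only on the homotopy
type of the compact manifold $\{\varphi\le0\}$. Only countably many
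sequences arise in that way. We discard the corresponding sets $A$,
and the remaining germs have all the stated properties.
\end{proof}

\begin{cor}
Let $n\ge4$ and let $g$ be a germ. The sum $f\oplus g$ is conical for
every saddle $f$ on $\Real^n$ if and only if $g$ is a saddle.
\end{cor}

\begin{proof}
If $g$ is a saddle, apply Theorem \ref{main}. If it has a minimum, take
$f=f_A$. If it has a maximum, take $f=-f_A$.
\end{proof}

By Theorem \ref{class}, all the germs $f_A$ become equivalent after one
negative and $n+2$ positive squares are added. We do not claim that
$n+2$ is the least number for which that theorem holds. The table
records when a homogeneous normal form exists for every germ $f$ on
$\Real^n$; the forms $Q$ are nondegenerate.

\bigskip
\begin{center}
\begin{tabular}{l|cc}
function & $n\le3$ & $n\ge4$\\
\hline
$f$ & yes & no\\
$f\oplus Q$, $Q$ definite & yes & no\\
$f\oplus Q$, $Q$ indefinite & yes & yes
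\end{tabular}
\end{center}
\medskip

\end{document}
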